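\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\title{Fiber surfaces from arbitrary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{abstract}
We prove that the surface of an arbitrary Kauffman state is a fiber if and only if its state graph is bipartite and can be turned into a tree by four kinds of planar moves. Each move is an isotopy, a Hopf plumbing or a Hopf deplumbing, and the number of moves needed is at most linear in the number of crossings. In addition, we show that a fibered state surface with $s\geq 2$ state circles has stabilization height at most $3s-6$.
\end{abstract}

\maketitle

\section{Introduction}

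An oriented link $L\subset S^3$ is \textit{fibered} if its exterior $E(L)$ is a bundle over the circle whose fibers are Seifert surfaces for $L$. Such a surface is called a \textit{fiber}. We first recall some results on the recognition and the construction of fibers.

Stallings \cite{Stallings} characterized fibers in terms of fundamental groups, and Gabai \cite{Gabai} proved that a Murasugi sum is a fiber exactly when both summands are (Theorems \ref{stallings} and \ref{gabai} below). Harer \cite{Ha} built every fiber from a disk by Hopf plumbing, Hopf deplumbing and twisting. Using contact geometry, Giroux--Goodman \cite{GG} removed the twisting: after finitely many Hopf plumbings, every fiber $S$ becomes an iterated Hopf plumbing on a disk. The least number of plumbings needed is the \textit{stabilization height} $\operatorname{ht}(S)$. It can be positive, by Melvin--Morton \cite{MM}, and arbitrarily large, by Baader--Misev \cite{BM}.

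For surfaces read from a link diagram, one looks for a criterion that can be seen in the diagram. Futer--Kalfagianni--Purcell \cite{FKP} (see also Futer \cite{Futer}) proved that the surface of a \textit{homogeneous} state is a fiber if and only if its reduced state graph is a tree. Gir\~ao--Nogueira--Salgueiro \cite{GNS} obtained the same criterion for \textit{alternating} states. Goda--Hirasawa--Yamamoto \cite{GHY} showed that the surface given by Seifert's algorithm on an almost alternating diagram is a fiber if and only if it is a Hopf plumbing, and that this fails for $2$-almost alternating diagrams. The closest work to ours is by Gir\~ao--Purcell \cite{GP}. They decide whether any given state surface is a fiber by applying the folding algorithm of Stallings \cite{Fold} to a homomorphism of free groups, and they use this to classify the fibers in several families. The folded graphs are no longer state graphs, however, and the algorithm does not say how the fibered states are built. In this paper we give a list of moves on state graphs that accounts for all of them.

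Let $D$ be a connected diagram of $L$ with $c\geq1$ crossings. A \textit{Kauffman state} $\sigma$ assigns the $A$-resolution or the $B$-resolution to each crossing. This produces $s$ disjoint circles, which cut the projection sphere into \textit{regions}. Capping the circles with disjoint disks below the sphere, and adding a half-twisted band at each crossing, gives the \textit{state surface} $S_\sigma$. The \textit{state graph} $G_\sigma$ has the circles as vertices and the crossings as edges, labeled $A$ or $B$. It is bipartite exactly when $S_\sigma$ is orientable. The \textit{reduced graph} $G'_\sigma$ keeps one edge from each family of edges with the same ends and the same label.

The crossings in a region $\rho$ form a connected graph $G_\rho$, which is embedded in the sphere by collapsing each complementary disk of $\rho$ to a point. The graph $G_\sigma$ is the union of the $G_\rho$, glued at cut vertices. We embed it in the sphere by drawing each $G_\rho$ in turn inside a face of the part already drawn.

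In what follows, a \textit{plane graph} is a connected bipartite graph $G$ in the oriented sphere, with at least one edge, with edges labeled $A$ or $B$, and with a proper coloring of the vertices in black and white.

\begin{defn}\label{def:level}
Direct each edge $e$ of a plane graph $G$ from black to white. The \textit{incoming} side of $e$ is its left side if $e$ is labeled $A$, and its right side if $e$ is labeled $B$. The other side is \textit{outgoing}. The face on the incoming side is the \textit{head} $h(e)$.

A \textit{corner} consists of two consecutive sides in the boundary of a face, together with the vertex between them. It is \textit{level} if both sides are incoming. The \textit{corner graph} $\Gamma(G)$ has the same vertices as $G$, and an edge $uu'$ for each level corner formed at a vertex $v$ by edges $vu$ and $vu'$. A \textit{level path} is a simple path in $\Gamma(G)$, possibly a single vertex. It \textit{uses} the corresponding corners and the edges of $G$ that form them. We write $u\sim u'$ if a level path joins $u$ to $u'$.
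\end{defn}

The two sides of a corner are of the same type if and only if their labels differ. Exchanging the colors exchanges incoming and outgoing sides. If $u\sim u'$, then $u$ and $u'$ have the same color.

\begin{defn}\label{def:moves}
The following operations on a plane graph, made with respect to either of its two colorings, are called \textit{moves}.
\begin{itemize}
\item[(i)] \textit{Pruning.} Remove a vertex of degree one and its edge, unless this is the only edge.
\item[(ii)] \textit{Deletion.} Let $e=wb$ and $g=wb'$ be distinct edges forming a corner at $w$ in which the side of $e$ is incoming and the side of $g$ is outgoing. If $b$ and $b'$ are joined by a level path that does not use $g$, remove $g$.
\item[(iii)] \textit{Insertion.} This is the inverse of a deletion.
\item[(iv)] \textit{Pinch.} Let $e=bw$ and $e'=b'w'$ have the same label and the same head $F$, with $w\neq w'$. If $b$ and $b'$ are joined by a level path that uses no corner of $F$, identify $w$ with $w'$ across $F$, at the corners containing the incoming sides of $e$ and $e'$.
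\end{itemize}
\end{defn}

When $b=b'$, a deletion removes one of two adjacent edges with the same ends and the same label, as in the passage from $G_\sigma$ to $G'_\sigma$. In general it does the same for edges whose ends agree up to a level path.

\begin{defn}\label{def:wave}
A \textit{wave} in a face $F$ consists of edges $e=bw$ and $e'=b'w'$ with head $F$, and a level path from $b$ to $b'$ using no corner of $F$, such that $w\not\sim w'$. A plane graph is \textit{zipped} if it has no wave.
\end{defn}

Every wave gives rise to a pinch or an insertion, which we call \textit{zipping} the wave. Zipping waves in any order turns $G_\sigma$ into a zipped graph $\widehat G_\sigma$ in at most $s-2$ steps (Lemma \ref{zip}). We can now state the main theorem.

\begin{thm}\label{main}
Let $\sigma$ be any state of a connected link diagram, with $c\geq1$ crossings and $s$ state circles. If $G_\sigma$ is not bipartite, then $S_\sigma$ is not a fiber. If it is bipartite, the following are equivalent.
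\begin{itemize}
\item[(a)] $E(L)$ fibers over the circle with fiber $S_\sigma$.
\item[(b)] $G_\sigma$ can be turned into a tree by moves.
\item[(c)] Every face of $\widehat G_\sigma$ is the head of an edge, and $\Gamma(\widehat G_\sigma)$ is a disjoint union of two trees.
\end{itemize}
When these conditions hold, a tree is reached in at most $c+6s-13$ moves, of which at most $3s-6$ are insertions or pinches.
\end{thm}

The proof finds the moves with no search. At least $b_1(S_\sigma)=c-s+1$ deletions are always needed, so the linear order is optimal. Since the moves are realized by Hopf bands, we also obtain a quantitative form of the Giroux--Goodman theorem for state surfaces, with no use of contact geometry.

\begin{thm}\label{height}
Let $S_\sigma$ be a fibered state surface with $s\geq2$ state circles. For some $u\leq 3s-6$, it can be turned into a disk by $u$ Hopf plumbings and $b_1(S_\sigma)+u$ Hopf deplumbings. Moreover,
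$$\operatorname{ht}(S_\sigma)\leq 3s-6.$$
\end{thm}

In particular, this applies whenever Seifert's algorithm produces the fiber of a link, with $s$ the number of Seifert circles. The bound on the height does not depend on the number of crossings.

The next two examples are fibers whose reduced graphs are not trees. For the first, take the graph of a cube. Label $A$ the six edges meeting two opposite vertices $p$ and $q$, and label $B$ the other six. Each face reads $AABB$, so its two incoming sides are consecutive and there is no wave. There is one level corner at each vertex other than $p$ and $q$, and the corner graph consists of two stars centered at $p$ and $q$. Thus (c) holds.

For the second, join two vertices $p$ and $q$ by three paths $a_1a_2$, $x_1x_2$ and $y_1\cdots y_{2n}$, starting at $p$, with the $x_i$ labeled $B$ and the other edges labeled $A$. This gives the standard surface $P_n$ of the pretzel link $(2,-2,2n)$. For one of the colorings, the corners $(a_2,x_2)$ and $(x_1,y_1)$ are level, and they allow us to pinch along $a_1$ and $y_2$. The edges $y_1$ and $y_2$ then have the same ends, and a deletion and a pruning lower $n$ by one. When $n=0$, two more deletions give a tree, so (b) holds. That $P_n$ is a fiber is due to Gabai \cite{Gabai}, and its relation with Hopf bands was observed in \cite{MM}. By \cite{BM}, $P_n$ is not an iterated Hopf plumbing for $n\geq3$, and $\operatorname{ht}(P_n)\to\infty$ although $b_1(P_n)=2$. Hence prunings and deletions alone are not enough in Theorem \ref{main}, and $3s-6$ cannot be replaced by a function of $b_1(S_\sigma)$ in either theorem. We do not know whether insertions can always be avoided, or whether the stabilization height can grow linearly in $s$.

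Theorem \ref{main} is proved in section \ref{section:arbitrary} and Theorem \ref{height} in section \ref{section:height}. In section \ref{section:tree} we recover the criteria of \cite{FKP} and \cite{GNS}. Condition (c) is a planar version of the folding criterion of \cite{GP}. The idea of a wave goes back to Whitehead \cite{Wh}, and adding bands until the faces become product disks is in the spirit of Giroux's contact cell decompositions \cite{Gi}. What is new here is that the folds can be realized by Hopf plumbings among plane graphs, and that a zipped graph can then be taken apart one edge at a time.

\section{Fibers from arbitrary states}\label{section:arbitrary}

We rely on the following two theorems, from \cite{Gabai} and \cite{Stallings}.

\begin{defn}
An oriented surface $T\subset S^3$ is a \textit{Murasugi sum} of $T_1$ and $T_2$ if $T=T_1\cup T_2$, the surfaces $T_1$ and $T_2$ lie in the two balls bounded by a sphere, and $T_1\cap T_2$ is a $2n$-gon in that sphere whose sides lie alternately on $\partial T_1$ and $\partial T_2$. For $n=1$ this is a boundary connected sum, and for $n=2$ it is a \textit{plumbing}.
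\end{defn}

\begin{thm}[Gabai]\label{gabai}
A Murasugi sum of $T_1$ and $T_2$ is a fiber if and only if both $T_1$ and $T_2$ are fibers.
\end{thm}

\begin{thm}[Stallings]\label{stallings}
A compact connected oriented surface $T\subset S^3$ with nonempty boundary is a fiber if and only if pushing $T$ off itself to the positive side induces an isomorphism $\pi_1(T)\to\pi_1(S^3-T)$.
\end{thm}

A plane graph $G$ has a checkerboard surface $S(G)$, with a flat disk for each vertex and a half-twisted band for each edge, the label giving the sense of the twist. The surface $S_\sigma$ is an iterated Murasugi sum of the surfaces $S(G_\rho)$ along state disks \cite[Sections 2 and 3]{GP}, while $S(G_\sigma)$ is a boundary connected sum of the same surfaces. By Theorem \ref{gabai},
\begin{equation}\label{flat}
S_\sigma \text{ is a fiber if and only if } S(G_\sigma) \text{ is a fiber.}
\end{equation}

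Let $\Theta$ be the graph with one black vertex, one white vertex, and an edge between them for each face of $G$. Let $f:G\to\Theta$ be the map that preserves colors and sends each edge $e$ to $h(e)$. The first lemma is the criterion of \cite[Section 4]{GP} in our notation.

\begin{lem}\label{theta}
The surface $S(G)$ is a fiber if and only if $f_*:\pi_1(G)\to\pi_1(\Theta)$ is onto.
\end{lem}

\begin{proof}
Let $M$ be the exterior of a regular neighborhood $S(G)\times[-1,1]$. The projection sphere meets $M$ in one disk $D_F$ for each face $F$, and these disks cut $M$ into two balls. So $M$ is homotopy equivalent to $\Theta$. A push-off of $G$ has its black vertices in one ball and its white vertices in the other. The push-off of an edge crosses the sphere once, on its left or on its right according to the label. For one of the two sides of $S(G)$, which we take to be the positive one, it crosses $D_{h(e)}$ for every edge $e$. This push-off is the map $f$. By Euler's formula the free groups $\pi_1(G)$ and $\pi_1(\Theta)$ have the same rank, so $f_*$ is an isomorphism as soon as it is onto. Now apply Theorem \ref{stallings}.
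\end{proof}

The next lemma gives the topological meaning of the moves. When the level path of a deletion runs along a single face, the plumbing is an instance of the decomposition along an alternating path in \cite{GNS}.

\begin{lem}\label{hopf}
Pruning changes $S(G)$ by an isotopy. An insertion or a pinch changes it by plumbing a Hopf band. Consequently, a move changes neither a fiber into a non-fiber nor a non-fiber into a fiber.
\end{lem}

\begin{proof}
The claim about pruning is clear, and the last claim follows from the others by Theorem \ref{gabai}.

Let $e=wb$ and $g=wb'$ be as in Definition \ref{def:moves}(ii), with level path $\gamma$. We show that $S(G)$ is a plumbing of $S(G-g)$ and a Hopf band.

The corners used by $\gamma$ are at vertices of the color of $w$. An edge has only one incoming side, so it belongs to at most one level corner at each of its ends. Hence $\gamma$ uses no edge twice. It does not use $e$, because the corner at $w$ containing the incoming side of $e$ is not level. Thus $e$, $g$ and $\gamma$ form a closed walk with no repeated edge. This walk passes at most once through each vertex of the color of $b$, and it turns around a corner whenever it meets a vertex of the other color. It is therefore followed by a simple closed curve $C\subset S(G)$ whose projection to the sphere is also simple. A neighborhood $H$ of $C$ in $S(G)$ is an unknotted annulus with a half twist for each edge of the walk. The two half twists at a level corner cancel, and those of $e$ and $g$ agree. So $H$ is a Hopf band.

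Let $\beta$ be the band of $g$. Let $\mu\subset\partial M$ be the boundary of the disk $(\text{cocore of }\beta)\times[-1,1]$, and let $C^+=C\times\{1\}$. These two curves meet in a single point $z_0$, which we may take on $D_{h(g)}$. The two edges of a level corner have the same head, so they cancel under $f$. Hence $C^+$ is homotopic in $M$, relative to $z_0$, to a loop that crosses $D_{h(g)}$ and $D_{h(e)}$ once each and misses the other disks. The curve $\mu$ is also such a loop, because $h(g)$ and $h(e)$ are the faces on the two sides of $g$. So, suitably oriented, $C^+$ and $\mu$ are equal in $\pi_1(M,z_0)$. It follows that one of the two Dehn twists about $\mu$ takes $C^+$ to a simple closed curve $C'$ that is null-homotopic in $M$. By Dehn's lemma, $C'$ bounds a properly embedded disk $\Delta\subset M$.

Write $H=Q\cup\beta$, where $Q\subset S(G-g)$ is a rectangle whose ends are the attaching arcs of $\beta$. Then
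$$W=(\beta\times[-1,1])\cup(Q\times[0,1])$$
is a solid torus, and $C'$ is a longitude on its boundary. The union of $W$ and a neighborhood of $\Delta$ in $M$ is therefore a ball. This ball contains $H$, and it meets $S(G-g)$ only in the rectangle $Q$, which lies on its boundary. This is the required plumbing.

Now consider a pinch, as in Definition \ref{def:moves}(iv). Instead of identifying $w$ and $w'$, join them across $F$ by two new edges $g=wz$ and $g'=zw'$, where $g$ has the label of $e$ and $g'$ has the other label. Call the result $G^*$. The half twists of $g$ and $g'$ cancel, so $S(G^*)$ is isotopic to the surface of the pinched graph. The corner between the incoming side of $e'$ and $g'$ has different labels, so it is level. It extends the given level path, whose corners are untouched, to a level path from $b$ to $z$ that does not use $g$. The corner between the incoming side of $e$ and $g$ has equal labels, so the side of $g$ in it is outgoing. Thus $g$ can be deleted from $G^*$, and pruning $z$ then gives $G$.
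\end{proof}

From now on we fix a coloring. Let $s(G)$, $c(G)$ and $m(G)$ be the numbers of vertices, edges and level corners of $G$. Let $k(G)\geq2$ be the number of components of $\Gamma(G)$. For a face $F$, let $r(F)$ be the number of times an incoming side is followed by an outgoing side along its boundary. If $r(F)\geq1$, the incoming sides of $F$ form $r(F)$ maximal strings of consecutive sides.

Each edge has one incoming side, and this side is followed by either an incoming or an outgoing side. So $c(G)=m(G)+\sum_F r(F)$, and Euler's formula gives
\begin{equation}\label{defect}
\delta(G):=\sum_F\bigl(r(F)-1\bigr)=s(G)-m(G)-2.
\end{equation}
Since $\Gamma(G)$ has $s(G)$ vertices and $m(G)$ edges,
\begin{equation}\label{components}
k(G)\geq\delta(G)+2,\quad\text{with equality if and only if $\Gamma(G)$ is a forest.}
\end{equation}

We now explain how to zip a wave $e=bw$, $e'=b'w'$, $\gamma$ in a face $F$. Let $\lambda$ and $\lambda'$ be the corners at $b$ and $b'$ that contain the incoming sides of $e$ and $e'$. Suppose the labels of $e$ and $e'$ differ and $\lambda'$ is level. The other edge of $\lambda'$ has head $F$ and the label of $e$, and it joins $b'$ to a vertex equivalent to $w'$. Replacing $e'$ with this edge gives a wave with equal labels. The same can be done if $\lambda$ is level. So we may assume that we are in one of the two cases below.

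Read the boundary of $F$ in the direction in which the incoming side of $e$ runs from $b$ to $w$. It has the form $e\,X\,e'\,Y$, where $X$ and $Y$ are sequences of sides.
\begin{itemize}
\item[Case 1.] The labels of $e$ and $e'$ agree, so $e'$ runs from $b'$ to $w'$. We pinch $w$ and $w'$. The two new faces have boundaries $e\,Y$ and $X\,e'$.
\item[Case 2.] The labels differ, so $e'$ runs from $w'$ to $b'$, and neither $\lambda$ nor $\lambda'$ is level. We add an edge $g=wb'$ with the label of $e$, so that the two new faces have boundaries $e\,g\,Y$ and $X\,e'\,g$. The side of $g$ is outgoing in the first face and incoming in the second. This is an insertion, with level path $\gamma$.
\end{itemize}

\begin{lem}\label{zip}
Zipping a wave lowers both $k(G)$ and $\delta(G)$ by one. In particular, $G$ becomes zipped after at most $s(G)-2$ steps.
\end{lem}

\begin{proof}
Only corners of $F$ are changed, so $\gamma$ is still a level path afterwards. Let $x$ and $y$ be the first sides of $X$ and $Y$.

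In Case 1 the corners $(e,x)$ and $(e',y)$ are replaced by $(e',x)$ and $(e,y)$. Both $e$ and $e'$ are incoming, so $m$ does not change, while $s$ drops by one. In the corner graph, $w$ is identified with $w'$, and at most two edges have an end moved from $b$ to $b'$ or from $b'$ to $b$. Because of $\gamma$, moving these ends does not change the components. Since $w\not\sim w'$, the number $k$ drops by one.

In Case 2 the side $y$ is outgoing. The corners $(e,x)$ and $(e',y)$ are replaced by $(e,g)$, $(g,y)$, $(g,x)$ and $(e',g)$. The first two of these are not level. The third is level exactly when $(e,x)$ was, and in that case an edge of the corner graph has an end moved from $b$ to $b'$. The fourth is level and joins $w$ to $w'$. So $s$ does not change, $m$ grows by one and $k$ drops by one.

In both cases $\delta$ drops by one, by \eqref{defect}. The last claim holds because $2\leq k(G)\leq s(G)$.
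\end{proof}

\begin{lem}\label{zipped}
Let $G$ be a plane graph.
\begin{itemize}
\item[(i)] If $S(G)$ is a fiber, then $r(F)\geq1$ for every face $F$.
\item[(ii)] If $G$ is zipped, then $S(G)$ is a fiber if and only if every face is a head and $k(G)=2$.
\item[(iii)] A face with $r(F)=1$ carries no wave. If $S(G)$ is a fiber, then $G$ is zipped if and only if $\delta(G)=0$, and in that case $\Gamma(G)$ consists of two trees.
\end{itemize}
\end{lem}

\begin{proof}
(i) If there is only one face, it contains both sides of every edge. Otherwise every edge of $\Theta$ lies on a cycle, and so by Lemma \ref{theta} it is in the image of $f$. Hence every face has an incoming side. Using the other coloring, every face also has an outgoing side.

(ii) Suppose every face is a head and $k(G)=2$. Given faces $F$ and $F'$, choose edges with these heads, and join their black ends and their white ends by level paths. The image under $f$ of the walk along a level path cancels completely. We obtain a closed walk whose image reduces to $FF'^{-1}$. Joining it to a black base point by another level path, we see that $f_*$ is onto. So $S(G)$ is a fiber.

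For the converse we first prove the following claim: if $e=bw$ and $e'=b'w'$ have the same head $F$ and $b\sim b'$, then $w\sim w'$. Suppose not, and take a counterexample with the shortest possible level path $\gamma$ from $b$ to $b'$. Since there is no wave, $\gamma$ uses a corner of $F$. Let $e_1$ and $e_2$ be the edges of this corner, in the order given by $\gamma$, and let $w_1$ be its vertex. Both edges have head $F$. Since $w\not\sim w'$, either $w\not\sim w_1$ or $w_1\not\sim w'$. So either $e,e_1$ or $e_2,e'$ is a counterexample with a shorter path. This proves the claim.

Let $\overline G$ be the graph obtained from $G$ by identifying equivalent vertices, and then identifying edges with the same ends and the same head. The map $f$ factors through $\overline G$, and by the claim $\overline G\to\Theta$ is locally injective. Suppose $S(G)$ is a fiber, and let $u$ and $u'$ be vertices of the same color. Since $f_*$ is onto, there is a path from $u$ to $u'$ whose image is a null-homotopic loop in $\Theta$. Project this path to $\overline G$ and remove its backtracking. By local injectivity, the result maps to a null-homotopic loop with no backtracking, so it is a constant path. Hence $u\sim u'$, and $k(G)=2$. Every face is a head by (i).

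(iii) Within a string of consecutive incoming sides, all black ends are equivalent and all white ends are equivalent. So the two edges of a wave lie in different strings, and a face with $r(F)=1$ carries no wave. Let $S(G)$ be a fiber. By (i), $\delta(G)\geq0$, with equality only if $r(F)=1$ for all $F$, and then $G$ is zipped. Conversely, if $G$ is zipped, then $k(G)=2$ by (ii). By \eqref{components}, $\delta(G)=0$ and $\Gamma(G)$ is a forest.
\end{proof}

It remains to simplify a zipped graph. The point is that it has a vertex with no level corner, and any edge at such a vertex can be removed.

\begin{lem}\label{step}
Suppose $G$ is zipped, $G$ is not a tree, and $S(G)$ is a fiber. Then $G$ can be changed by moves into a zipped graph with $c(G)-1$ edges. At most one of these moves is an insertion or a pinch, and none is if $c(G)>2s(G)-4$.
\end{lem}

\begin{proof}
All the graphs obtained from $G$ by moves give fibers, by Lemma \ref{hopf}. So by Lemma \ref{zipped} their faces have $r\geq1$, and they are zipped exactly when all their faces have $r=1$.

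Suppose first that some face $F$ has exactly one incoming side, belonging to an edge $g$. We claim that $g$ is not a bridge. If it were, $S(G)$ would be a boundary connected sum of the surfaces of the two components of $G-g$. One of these components has an edge, and its face containing $F$ has no incoming side. This contradicts Theorem \ref{gabai} and Lemma \ref{zipped}(i).

The boundary of $F$ is therefore $g\,x_1\cdots x_{2j+1}$, where the $x_i$ are outgoing sides of edges other than $g$. For the other coloring the $x_i$ are incoming and $g$ is outgoing. The corners $(x_2,x_3),\ldots,(x_{2j},x_{2j+1})$ are then level, and they contain a level path that allows us to delete $g$ at the corner $(g,x_1)$. Return to the original coloring. In the other face next to $g$, the outgoing side of $g$ has been replaced by the outgoing sides $x_i$. So all faces still have $r=1$, and we are done with a single deletion.

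Suppose now that every face has at least two incoming sides. There are $c(G)-s(G)+2$ faces and $c(G)$ incoming sides, so $c(G)\leq 2s(G)-4$. By \eqref{defect}, $m(G)=s(G)-2$, so there is a vertex $v$ with no level corner. Half of the sides at $v$ are incoming, so every corner at $v$ has one incoming and one outgoing side.

If $v$ has degree one, prune it. This removes two sides from the boundary of a face and does not increase $r$, so the new graph is zipped.

Otherwise, choose a corner at $v$, and let $g$ be the edge whose side in this corner is outgoing. Since $k(G)=2$, the other ends of the two edges of the corner are joined by a level path. The corners used by this path are at vertices of the color of $v$, and none is at $v$. So the path does not use $g$, and we may delete $g$. Let $G_1=G-g$. At most one level corner of $G$ involves $g$, and the others are still corners of $G_1$. By \eqref{defect}, $\delta(G_1)\leq1$. If $\delta(G_1)=0$, we are done.

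If $\delta(G_1)=1$, then one face $F$ of $G_1$ has $r(F)=2$ and the others have $r=1$. By Lemma \ref{zipped}(iii) there is a wave, it lies in $F$, and its edges $e$ and $e'$ belong to different strings. Zip this wave. By Lemma \ref{zip} the result has $\delta=0$, so it is zipped. In Case 1 it has $c(G)-1$ edges, and we are done.

In Case 2 it has $c(G)$ edges. In the boundary $e\,X\,e'\,Y$ of $F$, the corners $\lambda$ and $\lambda'$ are not level, so $e$ begins its string and $e'$ ends its string. As there are only two strings, $Y$ has no incoming side. Hence $e$ is the only incoming side of the new face containing $Y$. The first part of the proof now removes $e$ by one deletion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G_\sigma$ is not bipartite, then $S_\sigma$ is not orientable and is not a fiber. Otherwise, by \eqref{flat}, we may replace $S_\sigma$ with $S(G_\sigma)$. By Lemma \ref{hopf}, this is a fiber if and only if $S(\widehat G_\sigma)$ is. So (a) and (c) are equivalent by Lemma \ref{zipped}. The surface of a tree is a disk, so (b) implies (a) by Lemma \ref{hopf}.

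Assume (a). We pass to $\widehat G_\sigma$ with at most $s-2$ insertions and pinches, and then apply Lemma \ref{step} until a tree is reached. This proves (b). No move increases the number of vertices. So an application of Lemma \ref{step} needs an insertion or a pinch only when there are at most $2s-4$ edges. Each application removes an edge, so this happens at most $2s-4$ times. The total number $u$ of insertions and pinches therefore satisfies
$$u\leq (s-2)+(2s-4)=3s-6.$$
Insertions and pinches raise the first Betti number by one, deletions lower it by one, and prunings preserve it. Hence there are exactly $c-s+1+u$ deletions. There are at most $s-2$ prunings. Altogether there are at most $c+2u-1\leq c+6s-13$ moves.
\end{proof}

\section{A bound for the stabilization height}\label{section:height}

In this section we prove Theorem \ref{height}. We use the standard description of Murasugi sums in terms of open books \cite{Stallings, Gabai2, GG}. A fiber $R\subset S^3$ is determined up to isotopy by the abstract pair $(R,\varphi)$, where $\varphi$ is its monodromy. The monodromy of a Murasugi sum is the product of the monodromies of the summands, each extended by the identity. The surfaces obtained from $R$ by one Hopf plumbing are exactly the \textit{stabilizations} $(R\cup\beta,\tau\varphi)$. Here $\beta$ is a band, and $\tau$ is a positive or negative Dehn twist about a simple closed curve that runs once over $\beta$. The order of the two factors does not matter for this description, since $\varphi\tau=(\varphi\tau\varphi^{-1})\varphi$ has the same form.

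The following lemma is well known.

\begin{lem}\label{commute}
If a fiber $R$ can be turned into a disk by a sequence of Hopf plumbings and deplumbings containing $u$ plumbings, then $\operatorname{ht}(R)\leq u$.
\end{lem}

\begin{proof}
Let $(T\cup\beta_i,\tau_i\varphi)$, for $i=1,2$, be two stabilizations of a pair $(T,\varphi)$, with the bands attached along disjoint arcs. Then $(T\cup\beta_1\cup\beta_2,\tau_2\tau_1\varphi)$ is a stabilization of the first. It is also a stabilization of the second, because $\tau_2\tau_1=(\tau_2\tau_1\tau_2^{-1})\tau_2$ and the curve of the twist $\tau_2\tau_1\tau_2^{-1}$ still runs once over $\beta_1$.

Let $R=R_0,R_1,\ldots,R_n$ be the given sequence. We construct fibers $T_j$ such that $T_j$ is obtained from $R_j$ by Hopf plumbings, starting with $T_0=R$. If $R_{j+1}$ is a deplumbing of $R_j$, let $T_{j+1}=T_j$. If it is a plumbing, repeated use of the first paragraph gives a stabilization $T_{j+1}$ of $T_j$ that is obtained from $R_{j+1}$ by Hopf plumbings. In the end, $T_n$ is obtained from $R$ by $u$ plumbings, and it is an iterated Hopf plumbing on the disk $R_n$.
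\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
By Lemma \ref{commute}, it is enough to turn $S_\sigma$ into a disk by Hopf plumbings and deplumbings, using at most $3s-6$ plumbings. The number of deplumbings is then determined by the first Betti number. We argue by induction on the number of regions that contain crossings. If there is only one, then $S_\sigma$ is isotopic to $S(G_\sigma)$, and the claim follows from Theorem \ref{main} and Lemma \ref{hopf}.

Otherwise, choose a region $\rho$ containing crossings such that $G_\rho$ meets the rest of $G_\sigma$ in a single vertex. Then $S_\sigma$ is a Murasugi sum of $S(G_\rho)$ and the state surface $S'$ formed by the remaining crossings, along a polygon $P$ in the disk of that vertex. Both summands are fibers, by Theorem \ref{gabai}. If $S'$ has $s'$ circles, then $s=s(G_\rho)+s'-1$.

Theorem \ref{main} and Lemma \ref{hopf} give a sequence of fibers $S(G_\rho)=R_0,\ldots,R_n$, ending in a disk, with at most $3s(G_\rho)-6$ plumbings. We can carry $P$ along this sequence so that it always lies in a vertex disk. Indeed, new bands can be attached away from $P$, and deleted bands are disjoint from it. A pinch merges two vertex disks and a new band into one vertex disk, and a pruning retracts a vertex disk into its neighbor.

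Let $\varphi_j$ and $\varphi'$ be the monodromies of $R_j$ and $S'$, and let $R_j*S'$ be the Murasugi sum along $P$, with monodromy $\varphi_j\varphi'$. If $R_{j+1}$ is a stabilization of $R_j$, with $\varphi_{j+1}=\tau\varphi_j$, then $R_{j+1}*S'$ has monodromy $\tau\varphi_j\varphi'$. So it is a stabilization of $R_j*S'$. The same holds with $j$ and $j+1$ exchanged. Since $R_0*S'=S_\sigma$ and $R_n*S'=S'$, the induction hypothesis applied to $S'$ completes the sequence. The number of plumbings is at most
$$\bigl(3s(G_\rho)-6\bigr)+(3s'-6)\leq 3s-6.\qedhere$$
\end{proof}

\section{A new proof of the criteria for homogeneous and alternating states}\label{section:tree}

Cutting $G_\sigma$ at all its cut vertices produces its \textit{blocks}. A block is \textit{homogeneous} if all its edges have the same label. It is \textit{alternating} if any two edges that form a corner of the block and have the same label also have the same ends. Every block of a homogeneous state is homogeneous, so the following corollary contains the theorem of \cite{FKP}. It also gives the theorem of \cite{GNS}, in the form explained in Remark \ref{blocks}.

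\begin{cor}\label{tree}
Suppose every block of $G_\sigma$ is homogeneous or alternating. Then $S_\sigma$ is a fiber if and only if the reduced graph $G'_\sigma$ is a tree.
\end{cor}

\begin{proof}
Both conditions fail if $G_\sigma$ is not bipartite, so assume that it is. By \eqref{flat} and Theorem \ref{gabai}, $S_\sigma$ is a fiber if and only if $S(G)$ is a fiber for every block $G$. Also, $G'_\sigma$ is a tree if and only if every block has two vertices and a single label. Such a block becomes one edge after deletions, so it gives a fiber.

Conversely, let $G$ be a block with more than one edge such that $S(G)$ is a fiber. The faces of $G$ are bounded by simple cycles. If $G$ is homogeneous, it has no level corner, and two edges with the same head have no common vertex. So $G$ is zipped, and Lemma \ref{zipped}(ii) gives $s(G)=k(G)=2$.

Suppose $G$ is alternating. If it had more than two vertices, it would have a face with at least four sides. The labels would alternate around this face, giving $r=0$, against Lemma \ref{zipped}(i). So $G$ has two vertices. If both labels occurred, there would be a face with two sides and $r=0$. Hence $G$ has a single label.
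\end{proof}

\begin{rem}\label{blocks}
The alternating condition has to be imposed on the blocks, and not only on the whole graph. Take a cycle labeled $A,A,A,B$, and attach a pendant edge labeled $B$ in each of its four corners labeled $AA$. Distinct edges that form a corner now have different labels, and the reduced graph is not a tree, but the surface is a Hopf band. Theorem \ref{main} needs no such precaution: here four prunings and one deletion give a tree.
\end{rem}

\end{document}
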